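\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\bA}{{\breve A}}
\newcommand{\ba}{{\breve a}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sC}{\mathscr C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\zero}{\boldsymbol 0}
\DeclareMathOperator{\ini}{in}
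\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Cyc}{CC}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic varieties of multigraded $D$-modules]
{Characteristic varieties of binomial and multigraded \texorpdfstring{$D$}{D}-modules for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $D$-module defined by an arbitrary multigraded ideal of constant coefficient operators together with the Euler operators of the grading. Binomial $D$-modules are a special case. We determine its $L$-characteristic variety for every parameter and every weight $L$ with commutative associated graded ring, whether or not the module is holonomic. It is the Gr\"obner degeneration of an explicit variety that does not depend on $L$. As a consequence, the three characterizations of holonomicity due to Berkesch Zamaere, Matusevich, and Walther hold for ideals that are not binomial and for weights that are not projective. We also determine the full singular locus, and we reduce the characteristic cycles for all weights to a single one.
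\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns systems of differential equations that consist of constant coefficient operators and Euler operators. When the former are binomials, one obtains the binomial $D$-modules of~\cite{DMM}, which include the $A$-hypergeometric systems. Berkesch Zamaere, Matusevich, and Walther~\cite{BMW} showed that the holonomicity of a binomial $D$-module is detected by its singular locus, and also by its $L$-characteristic variety for any projective weight $L$. They raised the problem of finding the structure of that variety in the non-holonomic case. We solve this problem, with no assumption that the ideal is binomial or that the weight is projective.

Let $D$ be the Weyl algebra of $X=\CC^n$, with generators $x_1,\dots,x_n,\del_1,\dots,\del_n$, and let $S=\CC[x,\xi]$ be the coordinate ring of $T^*X$. By a \emph{weight vector} we mean any $L=(L_x,L_\del)\in\QQ^n\times\QQ^n$ for which all entries of $L_x+L_\del$ are positive, so that $\gr^L D=S$. It is \emph{projective} if these entries are equal. Two projective examples are $F=(\zero_n,\one_n)$, which gives the order filtration, and $G=(\one_n,\zero_n)$.

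If $J$ is a left ideal of $D$ or an ideal of $S$, then $\ini_L(J)\subseteq S$ denotes the ideal generated by the parts of highest $L$-weight of the elements of $J$. For $J\subseteq S$ and $V=\Var(J)$, the \emph{Gr\"obner degeneration} $\ini_L(V):=\Var(\ini_L(J))$ depends only on $V$. The same notation is used in other polynomial rings. For $J\subseteq D$, the \emph{$L$-characteristic variety} of $M=D/J$ is
\[
\Char^L(M):=\Var(\ini_L(J))\subseteq T^*X.
\]
The module $M$ is \emph{$L$-holonomic} if this variety is empty or of dimension $n$, and \emph{holonomic} if it is $F$-holonomic. Its \emph{rank} is $\dim_{\CC(x)}\CC(x)\otimes_{\CC[x]}M$. Its \emph{singular locus} $\Sing(M)$ is the set of $x\in X$ such that $(x,\xi)\in\Char^F(M)$ for some $\xi\neq0$.

Throughout, $A=[a_{ij}]$ is an arbitrary integer $d\times n$ matrix with columns $a_1,\dots,a_n$. It is \emph{pointed} if some linear form is positive on all of its columns; we assume this only where stated. We grade $R=\CC[\del]$ by $\deg(\del_j)=a_j$, which is opposite to the sign convention of~\cite{BMW,DMM}, and we identify $R$ with $\CC[\xi]$. The grading corresponds to an action of $T=(\CC^*)^d$ on $\xi$-space. For a graded $R$-module $N$, the Zariski closure in $\CC^d$ of $\{\alpha\mid N_\alpha\neq0\}$ is denoted $\qdeg(N)$.

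\begin{definition}
\label{def:module}
Let $I\subseteq R$ be a graded ideal, let $\beta\in\CC^d$, and set $E_i=\sum_j a_{ij}x_j\del_j$. The associated \emph{multigraded $D$-module} is
\[
M(I,\beta):=D/D\cdot(I,E_1-\beta_1,\dots,E_d-\beta_d).
\]
It is a \emph{binomial $D$-module} if $I$ is a binomial ideal. A component $\sC$ in a graded primary decomposition of $I$ is \emph{active} if $\beta\in\qdeg(R/\sC)$. We write $Z(I,\beta)\subseteq\CC^n$ for the union of the varieties of the active components.
\end{definition}

For a $T$-stable subset $Z$ of $\xi$-space, put
\[
\Lambda(Z):=\{(x,\xi)\in T^*X\mid \xi\in Z,\ Ax\xi=0\},
\qquad\text{where } x\xi=(x_1\xi_1,\dots,x_n\xi_n).
\]
For an irreducible $T$-stable variety $Y$, let $\supp(Y)$ be the set of $j$ such that $\xi_j$ is not identically zero on $Y$, and let $A_Y$ consist of the corresponding columns of $A$. The \emph{complexity} $\kappa(Y):=\dim Y-\rank A_Y$ is the codimension of a general orbit in $Y$. For $Z$ closed and nonempty, $\kappa(Z)$ is the largest complexity of an irreducible component.

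Our main result is proven in Sections~\ref{sec:comparison} and~\ref{sec:charVar}.

\begin{theorem}
\label{thm:main}
Let $M=M(I,\beta)$ and $Z=Z(I,\beta)$, and let $L$ be any weight vector.
\begin{enumerate}
\item The $L$-characteristic variety of $M$ is
\[
\Char^L(M)=\ini_L(\Lambda(Z)).
\]
\item For each irreducible component $Y$ of $Z$, the variety $\ini_L(\Lambda(Y))$ is empty if $\ini_{L_\del}(Y)$ is empty. Otherwise it has pure dimension $n+\kappa(Y)$.
\item If $L$ is projective, then $\Char^L(M)=\Lambda(\ini_{L_\del}(Z))$.
\end{enumerate}
\end{theorem}

In particular $\Char^G(M)=\Lambda(Z)$, so $Z$ does not depend on the chosen decomposition. For binomial ideals, we turn the theorem into a combinatorial description in Section~\ref{sec:binomial}. This answers the question that follows~\cite[Proposition~6.4]{BMW}.

For pointed $A$ and projective $L$, the variety $\Char^L(M)$ was computed by Schulze and Walther~\cite[Corollary~4.17]{SW} for $A$-hypergeometric systems, and by Fern\'andez-Fern\'andez and Castro-Jim\'enez~\cite[Theorem~4.3]{FC} for holonomic binomial $D$-modules. The later articles~\cite{BF,Hsiao,Tan} also treat holonomic modules and projective weights; the term ``active'' is taken from~\cite{Hsiao}. For other weights, Smith~\cite{Smith} proved that each component of a characteristic variety has dimension at least $n$, and he showed that involutivity can fail. To our knowledge, no formula for such weights was available even for $A$-hypergeometric systems.

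The next two results are deduced in Section~\ref{sec:holonomic}. The first extends~\cite[Theorems~1.3 and~1.4]{BMW}, and the holonomicity criteria of~\cite[Theorem~6.3]{DMM}, to all graded ideals and all weight vectors.

\begin{theorem}
\label{thm:holonomic}
Let $M=M(I,\beta)\neq0$ and $Z=Z(I,\beta)$, and let $L$ be any weight vector.
\begin{enumerate}
\item The following are equivalent: $M$ is holonomic; $M$ has finite rank; $\Sing(M)\neq X$; the variety $Z$ consists of finitely many $T$-orbits.
\item If $A$ is pointed or $L_\del\geq0$, then $\dim\Char^L(M)=n+\kappa(Z)$. In particular, $M$ is holonomic if and only if it is $L$-holonomic.
\item If $A$ is pointed, then some component of $\Char^L(M)$ of dimension $n+\kappa(Z)$ contains the zero section $X\times\{0\}$. In particular, $M$ fails to be holonomic exactly when a component of $\Char^L(M)$ of dimension greater than $n$ meets $T^*(\CC^*)^n$.
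\end{enumerate}
\end{theorem}

If all entries of $L$ are nonnegative, the last assertion in (2) holds for every cyclic $D$-module~\cite[Theorem~1.4.12]{SST}. In general, the hypothesis of (2) cannot be omitted (Example~\ref{ex:sharp}).

The description of singular loci in~\cite[Theorem~1.1]{BMW} concerns their divisorial part. We show that there is no other part.

\begin{theorem}
\label{thm:sing}
If $M(I,\beta)$ is holonomic, then its singular locus is the zero set of an explicit product of rescaled principal determinants. In particular, it has no component of codimension two or more.
\end{theorem}

Our last result, proven in Section~\ref{sec:cycles}, concerns multiplicities. For an ideal $J$ in a polynomial ring, let $[J]$ be the sum of the irreducible components of $\Var(J)$, each counted with the length of the quotient ring at its generic point. The \emph{$L$-characteristic cycle} of $D/H$ is $\Cyc^L(D/H):=[\ini_L(H)]$.

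\begin{theorem}
\label{thm:cycles}
Let $H=D\cdot(I,E-\beta)$ and $M=D/H$.
\begin{enumerate}
\item For every weight vector $L$, one has $\Cyc^L(M)=[\ini_L(\ini_G(H))]$. This cycle depends only on $L$ and $\Cyc^G(M)$.
\item For $\beta$ in a dense open subset of $\CC^d$,
\[
\Cyc^L(M)=\big[\ini_L\big(S\cdot(I,Ax\xi-\beta)\big)\big]
\quad\text{for all weight vectors } L.
\]
This holds for all $\beta$ if $R/I$ is Cohen--Macaulay and $\rank A_Y=d$ for each component $Y$ of $\Var(I)$.
\end{enumerate}
\end{theorem}

We do not give a formula for $\Cyc^G(M)$ in the remaining cases. For $A$-hypergeometric systems it is computed in~\cite{BF}.

The proof of Theorem~\ref{thm:main} replaces $\beta$ by a vector $s$ of indeterminates, as in~\cite{MMW}. When $s$ has positive weight, we show that the characteristic variety can be computed as if $x$ and $\del$ commuted. This is done on $2^n$ charts, with a different ordering of operators on each, and the charts are glued by the argument that Tate~\cite{Tate} used for Laurent coverings. When $s$ has weight zero, we show that the characteristic variety is a product with a linear space. Such products occur in Maisonobe's work on Bernstein--Sato ideals~\cite{Mai}, and as a hypothesis in~\cite{Tan}. Comparing the two weights settles generic $\beta$, and the Artin--Rees lemma gives all $\beta$.

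\section{Gr\"obner degenerations and filtrations}
\label{sec:prelim}

In this section, we collect the standard facts on initial ideals that we need.

Let $V\subseteq\CC^m$ be closed and let $\omega\in\QQ^m$. After scaling, we may assume that $\omega$ is integral. Write $t^\omega p=(t^{\omega_1}p_1,\dots,t^{\omega_m}p_m)$. Then $\ini_\omega(V)$ is the fiber at $t=0$ of
\[
\mathcal V:=\overline{\{(t^\omega p,t)\mid p\in V,\ t\in\CC^*\}}\subseteq\CC^m\times\CC.
\]
Hence $\ini_\omega$ commutes with finite unions, and if $V$ is irreducible, then $\ini_\omega(V)$ is empty or of pure dimension $\dim V$. By choosing curves in $\mathcal V$, one sees that
\begin{equation}
\label{eq:puiseux}
\ini_\omega(V)=\Big\{\lim_{t\to0}t^\omega p(t)\Big\},
\end{equation}
where $p(t)$ runs over the points of $V$ with Puiseux series coordinates for which the limit exists. If $V$ is irreducible, $p(t)$ may be required to lie in any given dense open subset.

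\begin{lemma}
\label{lem:proper}
Let $V$ be irreducible, and let $f_1,\dots,f_r$ be nonzero polynomials. Suppose that
\[
V':=\ini_\omega(V)\cap\Var(\ini_\omega(f_1),\dots,\ini_\omega(f_r))
\]
is empty or has dimension at most $\dim V-r$. Then $V'=\ini_\omega(V\cap\Var(f_1,\dots,f_r))$, and each component of $V'$ has dimension $\dim V-r$.
\end{lemma}

\begin{proof}
Cut $\mathcal V$ by the $r$ polynomials $t^{\deg_\omega f_i}f_i(t^{-\omega}y)$. By Krull's theorem, every component of the result has dimension at least $\dim V+1-r$. Its fiber at $t=0$ is $V'$, so no component lies in that fiber. It is therefore the closure of its part over $t\neq0$, and both assertions follow.
\end{proof}

\begin{lemma}
\label{lem:cycle}
Let $J$ be an ideal of a polynomial ring, with $[J]=\sum m_VV$, and let $C$ be a component of $\Var(\ini_\omega(J))$. The coefficient of $C$ in $[\ini_\omega(J)]$ is $\sum m_V\,e(V,C)$, where $e(V,C)\geq0$ is the coefficient of $C$ in the cycle of the initial ideal of the prime ideal of $V$. Thus $[\ini_\omega(J)]$ depends only on $[J]$ and $\omega$. It equals $[J]$ if $\Var(J)$ is stable under all $t^\omega$.
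\end{lemma}

\begin{proof}
The Gr\"obner family of $J$ is flat over the $t$-line and trivial over $t\neq0$, and its special fiber is defined by $\ini_\omega(J)$. Its local ring at the generic point of $C$ has dimension one, with $t$ a nonzerodivisor. The formula is~\cite[Lemma~A.2.7]{Fulton} for this ring. If $\Var(J)$ is stable, then the prime ideal of each $V$ is its own initial ideal.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemma~2.1.6]{SST}}]
\label{lem:perturb}
Let $J$ be a left ideal of $D$ or an ideal of $S$, let $L$ be a weight vector, and let $L'\in\QQ^{2n}$. Then $\ini_{L+\varepsilon L'}(J)=\ini_{L'}(\ini_L(J))$ for all small rational $\varepsilon>0$.
\end{lemma}

\begin{proof}
Homogenize $J$ for total degree, using a central variable $h$ of weight zero. In the case of $D$, use the relations $[\del_j,x_j]=h^2$. Choose finitely many homogeneous $Q_l\in J^h$ such that the $\ini_{L'}(\ini_L(Q_l))$ generate $\ini_{L'}(\ini_L(J^h))$. For small $\varepsilon$, these generators equal $\ini_{L+\varepsilon L'}(Q_l)$. So $\ini_{L'}(\ini_L(J^h))\subseteq\ini_{L+\varepsilon L'}(J^h)$. Both sides have the Hilbert function of $J^h$, so they are equal. Now set $h=1$.
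\end{proof}

\begin{example}
\label{ex:toric}
Let $\bA$ be an integer $k\times n$ matrix with columns $\ba_j$. For $\tau\subseteq\{1,\dots,n\}$, let $\one_\tau\in\CC^n$ be its indicator vector, and let $O_\tau$ be the orbit of $\one_\tau$ under the action of $(\CC^*)^k$ given by $\bA$. It has dimension $\rank\bA_\tau$, where $\bA_\tau$ consists of the columns indexed by $\tau$. Let $Y_\bA$ be the closure of the orbit of $\one_n$. Its ideal is the toric ideal $I_\bA$.

The \emph{umbrella} $\Phi(\bA,L)$ of~\cite{SW} is the collection of the sets
\[
\{j\mid u\cdot\ba_j=L_{\del_j}\},
\qquad\text{where $u\in\QQ^k$ satisfies $u\cdot\ba_j\leq L_{\del_j}$ for all $j$}.
\]
A Puiseux point of $(\CC^*)^k$ has the form $t^{-u}z(t)$ with $z(0)\in(\CC^*)^k$. Applying~\eqref{eq:puiseux} to the dense orbit, we recover the decomposition
$\ini_{L_\del}(Y_\bA)=\bigsqcup_{\tau\in\Phi(\bA,L)}O_\tau$ of~\cite{SW}. The irreducible components are the $\overline{O_\tau}$ with $\rank\bA_\tau=\rank\bA$. These $\tau$ are the \emph{facets} of the umbrella.
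\end{example}

We also use the ring $D[s]$, where $s=(s_1,\dots,s_d)$ are central variables. For rational $w\geq0$, let $(L,w)$ be the weight that extends $L$ by giving weight $w$ to every $s_i$. A finitely generated $D[s]$-module has a characteristic variety $\Char^{(L,w)}\subseteq T^*X\times\CC^d$, namely the support of the associated graded module of any good filtration. The Rees rings of $D$ and $D[s]$ are Noetherian, also in the presence of negative weights. Hence these varieties do not depend on the good filtration, and they are \emph{additive}: in a short exact sequence, the variety of the middle term is the union of the other two. See~\cite[Section~2]{Smith} and~\cite[Section~4.1]{SW}.

\section{Comparison with a commutative ideal}
\label{sec:comparison}

The aim of this section is to show that, once the parameter is a variable of positive weight, the Leibniz rule has no effect on the characteristic variety.

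\begin{theorem}
\label{thm:comparison}
Let $I\subseteq R$ be a graded ideal, and set
\[
\cH:=D[s]\cdot(I,s-E)\qquad\text{and}\qquad\cJ:=S[s]\cdot(I,s-Ax\xi).
\]
For every weight vector $L$ and every $w>0$, the ideals $\ini_{(L,w)}(\cH)$ and $\ini_{(L,w)}(\cJ)$ have the same radical.
\end{theorem}

\begin{notation}
\label{not:boxes}
Scale $(L,w)$ so that its entries are even integers, and set $\rho_j:=1-L_{x_j}$. Then $w\geq2$ and $\rho_j<L_{\del_j}$. A \emph{box} is a product $U=U_1\times\dots\times U_n$, where each $U_j$ is one of
\[
(-\infty,L_{\del_j}],\qquad(-\infty,\rho_j],\qquad[\rho_j,L_{\del_j}],\qquad\{\rho_j\}.
\]
Let $B$ stand for either $D[s]$ or $S[s]$; to treat both at once, we write $\del_j$ for $\xi_j$ in the second case. The localization $B[\del_1^{-1},\dots,\del_n^{-1}]$ has as a basis the monomials $x^b\del^cs^e$ with $b\in\NN^n$, $c\in\ZZ^n$, $e\in\NN^d$. The \emph{$U$-weight} of such a monomial is
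\[
L_x\cdot b+\sup_{y\in U}\,(y\cdot c)+w|e|\ \in\ \ZZ\cup\{\infty\}.
\]
Let $B_U$ be the span of the monomials of finite $U$-weight, and let $B_U^k$ be the span of those of $U$-weight at most $k$. As a ring, $B_U$ is obtained from $B$ by inverting the $\del_j$ for which $U_j$ is bounded. The largest box gives $B$ with its $(L,w)$-filtration.

For $\sigma\subseteq\{1,\dots,n\}$, we write $B_\sigma$ for $B_U$ when $U_j=[\rho_j,L_{\del_j}]$ for $j\in\sigma$ and $U_j=(-\infty,\rho_j]$ for $j\notin\sigma$. The inclusion $B\subseteq B_\sigma$ does not increase weights.
\end{notation}

\begin{lemma}
\label{lem:rings}
The spaces $B_U^k$ form a ring filtration with left Noetherian Rees ring. The rings $\gr B_U$ are commutative. In the monomial bases, these rings and the maps $\gr B\to\gr B_\sigma$ are the same for $B=D[s]$ and for $B=S[s]$.
\end{lemma}

\begin{proof}
In $D[\del_j^{-1}]$, for $b\in\NN$ and $c\in\ZZ$,
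\[
\del_j^cx_j^b=\sum_{l=0}^{b}\binom bl\,c(c-1)\cdots(c-l+1)\,x_j^{b-l}\del_j^{c-l}.
\]
No negative power of $\del_j$ occurs if $c\geq0$. As long as the weight stays finite, lowering the exponents of both $x_j$ and $\del_j$ by one lowers the weight either by $L_{x_j}+L_{\del_j}$ or by $L_{x_j}+\rho_j=1$. Moreover, the weight is a subadditive function of the exponents. So the product of two monomials is the monomial obtained by adding exponents, plus terms whose weight is less than the sum of the two weights. This proves everything except the Noetherian property.

In the Rees ring $\bigoplus_kB_U^kt^k$, the monomials $\del^cs^et^k$ span a commutative subring. It is the semigroup ring of the lattice points in a rational polyhedral cone, so it is Noetherian. The Rees ring is obtained from it by $n$ Ore extensions, which adjoin the elements $x_jt^{L_{x_j}}$.
\end{proof}

Left ideals are given the induced filtrations. Thus $\gr\cI=\ini_{(L,w)}(\cI)$ for a left ideal $\cI$ of $B$.

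\begin{lemma}
\label{lem:glue}
Let $\cI$ be a left ideal of $B$. A homogeneous element $f\in\gr B$ lies in the radical of $\gr\cI$ if and only if, for every $\sigma$, its image in $\gr B_\sigma$ lies in the radical of $\gr(B_\sigma\cI)$.
\end{lemma}

\begin{proof}
The ``only if'' direction is clear. For the converse, we first show that there is a constant $m_0$ such that, for all $Q\in B$ and all $k$,
\begin{equation}
\label{eq:glue}
Q\in B_\sigma\cI+B_\sigma^k\ \text{ for all }\sigma
\quad\Longrightarrow\quad Q\in\cI+B^{k+m_0}.
\end{equation}
Let $U$ be a box with $U_j=(-\infty,L_{\del_j}]$. Obtain $U_-$, $U_+$, and $U_\circ$ from $U$ by replacing this factor by $(-\infty,\rho_j]$, $[\rho_j,L_{\del_j}]$, and $\{\rho_j\}$, respectively. The $U$-weight of a monomial is the larger of its weights for $U_-$ and $U_+$, and its $U_\circ$-weight is the smaller. Therefore
\begin{equation}
\label{eq:MV}
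B_{U_-}^k\cap B_{U_+}^k=B_U^k\qquad\text{and}\qquad B_{U_-}^k+B_{U_+}^k=B_{U_\circ}^k.
\end{equation}
Let $g_1,\dots,g_\ell$ generate $\cI$. By Lemma~\ref{lem:rings}, the Rees ideal of $B_{U_\circ}\cI$ is finitely generated. Expressing its generators in terms of the $g_i$, we find a constant $m_1$ with
\[
B_{U_\circ}\cI\cap B_{U_\circ}^k\subseteq\sum_iB_{U_\circ}^{k+m_1}g_i\qquad\text{for all }k.
\]
Suppose that $Q\in B_U$ is congruent modulo $B_{U_\pm}\cI$ to some $Q_\pm\in B_{U_\pm}^k$, for both signs. Then $Q_--Q_+\in B_{U_\circ}\cI\cap B_{U_\circ}^k$. By~\eqref{eq:MV}, we can write
\[
Q_--Q_+=\sum_i(h_i^--h_i^+)g_i\qquad\text{with }h_i^\pm\in B_{U_\pm}^{k+m_1}.
\]
Again by~\eqref{eq:MV}, the element
\[
Q':=Q_--\sum_ih_i^-g_i=Q_+-\sum_ih_i^+g_i
\]
lies in $B_U^{k+m_2}$, where $m_2$ is independent of $Q$ and $k$. Since $B_{U_-}=B_U$ as rings, $Q-Q'\in B_U\cI$. Hence $Q\in B_U\cI+B_U^{k+m_2}$. Applying this to one coordinate after another proves~\eqref{eq:glue}.

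Now let $f$ satisfy the condition of the lemma. Replacing $f$ by a power, we may assume that its image lies in $\gr(B_\sigma\cI)$ for every $\sigma$. Let $f$ have degree $k$, and lift it to $Q\in B^k$. Fix $\sigma$ and work modulo the left ideal $B_\sigma\cI$. Then $Q\equiv Q_1$ for some $Q_1\in B_\sigma^{k-1}$. If $Q^m\equiv Q_m$ with $Q_m\in B_\sigma^{m(k-1)}$, then
\[
Q^{m+1}\equiv QQ_m=Q_mQ+[Q,Q_m]\equiv Q_mQ_1+[Q,Q_m].
\]
The right side lies in $B_\sigma^{(m+1)(k-1)}$ because $\gr B_\sigma$ is commutative. By induction and~\eqref{eq:glue}, $Q^m\in\cI+B^{mk-m+m_0}$ for all $m\geq1$. For $m>m_0$, this gives $f^m\in\gr\cI$.
\end{proof}

\begin{lemma}
\label{lem:chart}
For every $\sigma$, one has $\gr(D[s]_\sigma\cH)=\gr(S[s]_\sigma\cJ)$.
\end{lemma}

\begin{proof}
We construct a linear isomorphism of filtered spaces $S[s]_\sigma\to D[s]_\sigma$ that induces the identity on associated graded spaces and maps one ideal onto the other. Put $\theta_j=x_j\del_j$, and define a linear map $\Psi\colon S[s]_\sigma\to D[s]_\sigma$ by
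\[
\Psi(x^b\xi^cs^e):=s^e\prod_{j\in\sigma}\theta_j^{b_j}\del_j^{c_j-b_j}\prod_{j\notin\sigma}x_j^{b_j}\del_j^{c_j}.
\]
This is $x^b\del^cs^e$ plus a combination of monomials $x^{b-l}\del^{c-l}s^e$, where $0\neq l\in\NN^n$ is supported on $\sigma$. Those monomials have smaller weight and smaller degree in $x$. By induction on the degree in $x$, the map $\Psi$ is an isomorphism of filtered spaces, and $\gr\Psi$ is the identity.

Let $\delta_j$ be the derivation of $S[s]_\sigma$ that multiplies $x^b\xi^cs^e$ by $c_j-b_j$ if $j\in\sigma$, and by $c_j$ if $j\notin\sigma$. From $\del_j^m\theta_j=(\theta_j+m)\del_j^m$, we obtain in both cases
\[
\Psi(f)\,\theta_j=\Psi(x_j\xi_jf+\delta_jf).
\]
Also $\Psi(f)g=\Psi(fg)$ for $g\in R[s]$. Consider the following operators on $S[s]_\sigma$:
\[
\mu_i:=\sum_{j\in\sigma}a_{ij}x_j\xi_j,\qquad
\nu_i:=\sum_{j\notin\sigma}a_{ij}x_j\xi_j,\qquad
\nabla_i:=\nu_i+\sum_{j=1}^na_{ij}\delta_j.
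\]
The preceding identities give
\begin{align*}
S[s]_\sigma\cJ&=S[s]_\sigma I+\sum_i(s_i-\mu_i-\nu_i)\,S[s]_\sigma,\\
\Psi^{-1}(D[s]_\sigma\cH)&=S[s]_\sigma I+\sum_i(s_i-\mu_i-\nabla_i)\,S[s]_\sigma.
\end{align*}

Each $\nabla_i$ is a linear combination of the operators $\delta_j$ for $j\in\sigma$ and $x_j\xi_j+\delta_j$ for $j\notin\sigma$. These involve separate variables, so the $\nabla_i$ commute with each other. They also commute with all $\mu_l$, since $\delta_j(x_j\xi_j)=0$ for $j\in\sigma$. Define
\[
\Omega:=\exp\Big(-\sum_i\nabla_i\frac{\del}{\del s_i}\Big)\circ\exp\Big(\sum_i\nu_i\frac{\del}{\del s_i}\Big).
\]
Both series are finite on each element. Conjugation by the right factor takes $s_i-\mu_i-\nu_i$ to $s_i-\mu_i$, and conjugation by the left factor takes this to $s_i-\mu_i-\nabla_i$. Because $I$ is graded, the derivation $\sum_ja_{ij}\delta_j$ preserves $S[s]_\sigma I$. Hence so do $\Omega$ and $\Omega^{-1}$. It follows that $\Psi\circ\Omega$ maps $S[s]_\sigma\cJ$ onto $D[s]_\sigma\cH$.

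Finally, $x_j\xi_j$ has weight $1$ for $j\notin\sigma$. So $\nu_i$ and $\nabla_i$ raise weights by at most $1$, while $\del/\del s_i$ lowers them by $w\geq2$. Thus $\Omega$ and $\Omega^{-1}$ preserve the filtration and induce the identity on the associated graded space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Both radicals are homogeneous for $(L,w)$. By Lemmas~\ref{lem:rings}, \ref{lem:glue}, and~\ref{lem:chart}, they have the same homogeneous elements.
\end{proof}

\section{The \texorpdfstring{$L$}{L}-characteristic variety of a multigraded \texorpdfstring{$D$}{D}-module}
\label{sec:charVar}

In this section, we specialize $s$ to $\beta$ and prove Theorem~\ref{thm:main}.

We use the Euler--Koszul construction of~\cite{MMW}. For a finitely generated graded $R$-module $N$, let $\widetilde N:=D\otimes_RN$, with $D[s]$-module structure given by
\[
s_i\cdot(Q\otimes y)=Q\,(E_i+\alpha_i)\otimes y\qquad\text{for }y\in N_\alpha.
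\]
The functor $N\mapsto\widetilde N$ is exact. Put $M_\beta(N):=\widetilde N/(s-\beta)\widetilde N$. For $N=R/I$, we have $\widetilde N=D/DI\cong D[s]/D[s]\cdot(I,s-E)$ and $M_\beta(N)=M(I,\beta)$. Raising all degrees of $N$ by $\alpha$ replaces the action of $s$ by that of $s+\alpha$, so it replaces $M_\beta(N)$ by $M_{\beta-\alpha}(N)$.

Although $M_\beta$ is only right exact, its characteristic variety is additive.

\begin{lemma}
\label{lem:additive}
For an exact sequence $0\to N'\to N\to N''\to0$ of finitely generated graded $R$-modules,
\[
\Char^L(M_\beta(N))=\Char^L(M_\beta(N'))\cup\Char^L(M_\beta(N'')).
\]
\end{lemma}

\begin{proof}
By right exactness, it suffices to show that $\Char^L(M_\beta(N'))\subseteq\Char^L(M_\beta(N))$. The ideal $\mm=(s-\beta)$ of $D[s]$ is generated by central elements. Hence $\bigoplus_k\mm^k$ is left Noetherian and the Artin--Rees lemma holds. So $\mm^k\widetilde N\cap\widetilde{N'}\subseteq\mm\widetilde{N'}$ for some $k$, and $M_\beta(N')$ is a subquotient of $\widetilde N/\mm^k\widetilde N$. The latter has a finite filtration whose factors are quotients of finite direct sums of copies of $M_\beta(N)$.
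\end{proof}

We now treat prime ideals. For $\gamma\in\CC^d$, let $\Lambda_\gamma(Y):=\{(x,\xi)\mid\xi\in Y,\ Ax\xi=\gamma\}$.

\begin{proposition}
\label{prop:prime}
Let $P\subseteq R$ be a graded prime ideal, let $Y=\Var(P)$, and let $\Pi\subseteq\CC^d$ be the span of the columns of $A_Y$. If $\beta\notin\Pi$, then $M(P,\beta)=0$. If $\beta,\gamma\in\Pi$, then
\[
\Char^L(M(P,\beta))=\ini_L(\Lambda_\gamma(Y))
\]
for every weight vector $L$, and all components of this variety have dimension $n+\kappa(Y)$.
\end{proposition}

\begin{proof}
Let $N=R/P$, $\cH=D[s]\cdot(P,s-E)$, and $r=\dim\Pi$. If a linear form $\lambda$ vanishes on $\Pi$, then $\lambda(E)\in DP$, so $\lambda(s)$ annihilates $\widetilde N$. This proves the first assertion. It also shows that
\[
W:=\Char^{(L,0)}(\widetilde N)\subseteq T^*X\times\Pi.
\]
We may assume that $L$ is integral. Fix linear forms $z=(z_1,\dots,z_r)$ on $\CC^d$ that restrict to coordinates on $\Pi$.

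\emph{Step 1: $W=\Theta\times\Pi$ for a closed set $\Theta\subseteq T^*X$ of dimension at most $n+\kappa(Y)$.}
For $j\in\supp(Y)$, the submodule $\del_jN\subseteq N$ is a copy of $N$ with degrees raised by $a_j$. Since $s$ has weight zero, the characteristic variety of $\widetilde{\del_jN}$ is the translate $W+(0,a_j)$. So this translate is contained in $W$. As $W$ is closed and $\NN A_Y$ is Zariski dense in $\Pi$, we get $W=\Theta\times\Pi$.

Consider the space of elements of $\cH$ of total degree at most $k$ in $x,\del,s$. Their initial forms span a space of the same dimension, consisting of polynomials of degree at most $k$. So the affine Hilbert function of $S[s]/\ini_{(L,0)}(\cH)$ is bounded by the dimension of the image in $\widetilde N$ of the operators of degree at most $k$. This image lies in the part of degree at most $2k$ of $D/DP=\CC[x]\otimes R/P$, whose dimension is $O(k^{n+\dim Y})$. Hence $\dim W\leq n+\dim Y$, and $\dim\Theta\leq n+\dim Y-r$.

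\emph{Step 2: $\Char^L(M_\beta(N))=\Theta$ for all $\beta$ in a dense open subset $\Pi^\circ\subseteq\Pi$.}
Let $\mathscr N$ be the Rees module of $\widetilde N=D[s]/\cH$ for the weight $(L,0)$, with Rees parameter $t$. Then $\mathscr N/t\mathscr N=S[s]/\ini_{(L,0)}(\cH)$ is a finitely generated $\CC[\Pi]$-algebra, so it is flat over a dense open subset $\Pi^\circ$. Let $\beta\in\Pi^\circ$, and write $z'$ for the sequence $z(s-\beta)$. Since $t$ is a nonzerodivisor on $\mathscr N$, flatness gives the vanishing of Koszul homology
\[
H_1(t,z';\mathscr N)=H_1(z';\mathscr N/t\mathscr N)=0.
\]
This group surjects onto the kernel of $t$ on $\mathscr N/z'\mathscr N$. So $\mathscr N/z'\mathscr N$ has no $t$-torsion, and it is therefore the Rees module of $M_\beta(N)$. It follows that $\gr^LM_\beta(N)=\mathscr N/(t,z')\mathscr N$. Its support is the fiber of $W$ over $\beta$, which is $\Theta$.

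\emph{Step 3: $\Char^L(M_\beta(N))=\Theta$ for all $\beta\in\Pi$.}
Since $M_\beta(N)$ is a quotient of $\widetilde N$, we have $\Char^L(M_\beta(N))\times\{\beta\}\subseteq W$. This gives one inclusion. For the other, the density of $\NN A_Y$ provides $c\in\NN^n$, supported on $\supp(Y)$, with $\beta-Ac\in\Pi^\circ$. By Step~2 and Lemma~\ref{lem:additive},
\[
\Theta=\Char^L(M_{\beta-Ac}(N))=\Char^L(M_\beta(\del^cN))\subseteq\Char^L(M_\beta(N)).
\]

\emph{Step 4: $\Theta=\ini_L(\Lambda_\gamma(Y))$ for all $\gamma\in\Pi$.}
By Step~1 and the Nullstellensatz, there are finitely many elements of $\cH$ whose $(L,0)$-initial forms lie in $S$ and have zero set $\Theta$. For a small enough $w>0$, their $(L,w)$-initial forms are the same. Thus $\Char^{(L,w)}(\widetilde N)\subseteq\Theta\times\Pi$. On the other hand, $\widetilde N$ has the quotient $M_0(N)$, so $\Char^{(L,w)}(\widetilde N)\supseteq\Theta\times\{0\}$ by Step~3.

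By Theorem~\ref{thm:comparison}, $\Char^{(L,w)}(\widetilde N)=\ini_{(L,w)}(\Gamma)$, where
\[
\Gamma:=\{(x,\xi,s)\mid\xi\in Y,\ s=Ax\xi\}
\]
is irreducible of dimension $n+\dim Y$. The $r$ polynomials $z_i(s-\gamma)$ have initial forms $z_i(s)$. We have just seen that these forms cut $\ini_{(L,w)}(\Gamma)$ in $\Theta\times\{0\}$, which has dimension at most $\dim\Gamma-r$. By Lemma~\ref{lem:proper},
\[
\Theta\times\{0\}=\ini_{(L,w)}(\Lambda_\gamma(Y)\times\{\gamma\})=\ini_L(\Lambda_\gamma(Y))\times\{0\},
\]
and each component has dimension $\dim\Gamma-r=n+\kappa(Y)$.
\end{proof}

One more fact is needed for projective weights.

\begin{lemma}
\label{lem:rank}
Let $Y\subseteq\CC^n$ be closed, irreducible, and $T$-stable, and let $\omega\in\QQ^n$. Every irreducible component $Y'$ of $\ini_\omega(Y)$ satisfies $\kappa(Y')=\kappa(Y)$.
\end{lemma}

\begin{proof}
The components of $\ini_\omega(Y)$ are $T$-stable of dimension $\dim Y$, and $\supp(Y')\subseteq\supp(Y)$. Suppose that $\rank A_{Y'}<\rank A_Y$. Choose $u\in\ZZ^d$ orthogonal to the columns of $A_{Y'}$, with $u\cdot a_j>0$ for some $j\in\supp(Y)$. Take $\eta\in Y'$ lying on no other component. By~\eqref{eq:puiseux}, $\eta$ is the limit of $\eta(t)=t^\omega p(t)$, where $p(t)$ is a Puiseux point of $Y$ with $p_j(t)\neq0$ for all $j\in\supp(Y)$. Let
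\[
q:=\min\{\ord_t(\eta_j(t))/(u\cdot a_j)\mid j\in\supp(Y),\ u\cdot a_j>0\}>0.
\]
The limit $\eta':=\lim_{t\to0}t^{-q\,uA}\eta(t)$ exists, and it lies in $\ini_\omega(Y)$ because $Y$ is $T$-stable. It agrees with $\eta$ in the coordinates with $u\cdot a_j\leq0$. It has a nonzero coordinate with $u\cdot a_j>0$, so $\eta'\notin Y'$. But $\eta=\lim_{t\to0}t^{uA}\eta'$ lies on every component that contains $\eta'$, contrary to the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The module $R/I$ surjects onto $R/\sC$ for each primary component $\sC$, and it embeds in the direct sum of these modules. By Lemma~\ref{lem:additive}, we may assume that $I=\sC$ is primary. Let $P$ be its radical, and let $Y$ and $\Pi$ be as in Proposition~\ref{prop:prime}.

The ideals $(\sC:P^i)$ give a finite filtration of $R/\sC$ whose factors are torsion-free graded $R/P$-modules. Choose finitely many nonzero homogeneous generators of each factor, and let $\alpha_1,\dots,\alpha_\ell$ be all of their degrees. Each generator spans a shifted copy of $R/P$, and each factor is the sum of its copies. Hence $\qdeg(R/\sC)=\bigcup_l(\alpha_l+\Pi)$. By Lemma~\ref{lem:additive},
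\[
\Char^L(M(\sC,\beta))=\bigcup_l\Char^L(M(P,\beta-\alpha_l)).
\]
By Proposition~\ref{prop:prime}, this is $\ini_L(\Lambda(Y))$ if $\beta\in\qdeg(R/\sC)$, and it is empty otherwise.

(2) From $\{0\}\times Y\subseteq\Lambda(Y)\subseteq X\times Y$, we see that $\ini_L(\Lambda(Y))$ is empty exactly when $\ini_{L_\del}(Y)$ is. The dimension is given by Proposition~\ref{prop:prime}.

(3) Let $Y$ be a component of $Z$, and let $r=\rank A_Y$. Choose $r$ rows of $A$ that restrict to a basis of the row space of $A_Y$. The corresponding entries of $Ax\xi$ are $L$-homogeneous because $L$ is projective. They cut $X\times Y$ in $\Lambda(Y)$, and they cut $\ini_L(X\times Y)$ in $\Lambda(\ini_{L_\del}(Y))$. For each component $Y'$ of $\ini_{L_\del}(Y)$, Proposition~\ref{prop:prime} with the weight $G$ and Lemma~\ref{lem:rank} give $\dim\Lambda(Y')=n+\dim Y-r$. So Lemma~\ref{lem:proper} yields $\ini_L(\Lambda(Y))=\Lambda(\ini_{L_\del}(Y))$.
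\end{proof}

\section{Holonomicity, finite rank, and singular loci}
\label{sec:holonomic}

In this section, we derive Theorems~\ref{thm:holonomic} and~\ref{thm:sing} from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:holonomic}]
Since $M\neq0$, the variety $\Char^F(M)$ is nonempty, and hence so is $Z$. Let $Y$ be a component of $Z$. If $L_\del\geq0$, a polynomial with initial form $1$ is equal to $1$, so $\ini_{L_\del}(Y)\neq\varnothing$. If $A$ is pointed, then $Y$ contains the origin, and so does $\ini_{L_\del}(Y)$. In both cases, Theorem~\ref{thm:main} gives $\dim\Char^L(M)=n+\kappa(Z)$. This applies in particular to $F$, and (2) follows.

For (3), choose $Y$ with $\kappa(Y)=\kappa(Z)$. Since $0\in Y$, the zero section lies in $\Lambda(Y)$, and hence in $\ini_L(\Lambda(Y))$. A component of $\ini_L(\Lambda(Y))$ that contains it has dimension $n+\kappa(Z)$, so it is a component of $\Char^L(M)$.

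We turn to (1). By (2), $M$ is holonomic if and only if $\kappa(Z)=0$. This means that every component of $Z$ is an orbit closure. Since the closure of a torus orbit has finitely many orbits, it is equivalent to the last condition. Holonomic modules have finite rank~\cite[Proposition~1.4.9]{SST}, and a cyclic $D$-module has finite rank if and only if its singular locus is proper~\cite[Proposition~3.2]{BMW}.

It remains to show that $\Sing(M)=X$ if some component $Y$ has $\kappa(Y)>0$. By Theorem~\ref{thm:main}(3), $\Char^F(M)$ contains $\Lambda(\ini_{\one_n}(Y))$. The cone $\ini_{\one_n}(Y)$ has dimension $\dim Y$. For fixed $x$, the equations $Ax\xi=0$ impose at most $\rank A_Y<\dim Y$ homogeneous linear conditions on it. They therefore have a nonzero solution for every $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
By Theorem~\ref{thm:main}(3), the singular locus is the union, over the components $Y$ of $Z(I,\beta)$, of the sets
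\[
\Sigma_Y:=\{x\in X\mid Ax\xi=0\text{ for some nonzero }\xi\in\ini_{\one_n}(Y)\}.
\]
If $Y$ is a point, then $\Sigma_Y$ is empty, so let $r=\dim Y>0$. By Theorem~\ref{thm:holonomic}, $Y$ is an orbit closure. After a rescaling $(x_j,\xi_j)\mapsto(c_j^{-1}x_j,c_j\xi_j)$, it is the toric variety of $A_Y$. By Example~\ref{ex:toric}, $\ini_{\one_n}(Y)$ is the union of the $\overline{O_\tau}$ over the facets $\tau$ of $\Phi(A_Y,F)$.

Each $\overline{O_\tau}$ is the cone over a projective toric variety of dimension $r-1$. On it, $Ax\xi=0$ amounts to the vanishing of $r$ linear forms in $\xi$, given by a basis of the row space of $A_\tau$. These forms have a common zero on the projective variety exactly when its Chow form vanishes at them. Up to a power and a scalar, the resulting polynomial in $x$ is by definition the principal $A_\tau$-determinant $\mathscr E_\tau$~\cite[Chapter~10, Section~1]{GKZ}. Hence, in the rescaled coordinates,
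\[
\Sigma_Y=\Var\Big(\prod_{\tau\text{ facet of }\Phi(A_Y,F)}\mathscr E_\tau\Big).\qedhere
\]
\end{proof}

\begin{example}
\label{ex:sharp}
Let $A=[\,1\ \ {-1}\ \ 0\,]$ and $I=\langle\del_1\del_2-1\rangle$. For every $\beta$, the variety $Z=\Var(I)$ has complexity one, so $M(I,\beta)$ is not holonomic. However, its $L$-characteristic variety is empty for $L=(2\cdot\one_3,-\one_3)$. Thus the hypothesis in Theorem~\ref{thm:holonomic}(2) is needed.

It also matters that the Euler operators are diagonal. The commuting linear vector fields $x_1\del_2$, $x_1\del_3$, and $x_1\del_1+x_2\del_2+x_3\del_3$ on $\CC^3$ define a module of rank one. It is not holonomic, since it surjects onto $D/D\cdot(x_1,\,x_2\del_2+x_3\del_3-1)$.
\end{example}

\section{The \texorpdfstring{$L$}{L}-characteristic cycle}
\label{sec:cycles}

In this section, we prove Theorem~\ref{thm:cycles} by walking from $L$ to $G$ through the Gr\"obner fan.

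\begin{lemma}
\label{lem:walk}
Let $Z$ be closed and $T$-stable. Let $J$ be a left ideal of $D$ or an ideal of $S$ such that $\Var(\ini_L(J))=\ini_L(\Lambda(Z))$ for all weight vectors $L$. Then $[\ini_L(J)]=[\ini_L(\ini_G(J))]$ for all weight vectors $L$.
\end{lemma}

\begin{proof}
For rational $q\geq0$, let $J_q:=\ini_{L+qG}(J)$. Since $\Lambda(Z)$ is stable under scaling of $x$, so is each $\Var(J_q)$. For small $\varepsilon>0$, Lemmas~\ref{lem:perturb} and~\ref{lem:cycle} give
\[
[\ini_{L+(q\pm\varepsilon)G}(J)]=[\ini_{\pm G}(J_q)]=[J_q].
\]
The Gr\"obner fan of $J$ is a finite rational fan~\cite{ACG,Smith}. So there are finitely many rational values of $q$ such that $J_q$ is constant on each complementary interval. It follows that $[J_q]$ is independent of $q$. For large $q$, Lemma~\ref{lem:perturb} gives $J_q=\ini_{G+L/q}(J)=\ini_L(\ini_G(J))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
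Part (1) follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:walk} and~\ref{lem:cycle}.

For (2), put $J:=S\cdot(I,Ax\xi-\beta)$. Using an irredundant graded primary decomposition, write $I=I'\cap I''$. Here $I'$ is the intersection of the components whose varieties $Y$ have $\rank A_Y=d$, and $I''$ is the intersection of the others. For generic $\beta$, no component of $I''$ is active. Since $I'/I$ embeds in $R/I''$, Lemma~\ref{lem:additive} and Theorem~\ref{thm:main} give $\Char^F(M_\beta(I'/I))=\varnothing$, so $M_\beta(I'/I)=0$. For generic $\beta$, we also have $S\cdot(I'',Ax\xi-\beta)=S$. Thus replacing $I$ by $I'$ changes neither $H$ nor $J$. We may therefore assume $I=I'$, as is automatic under the Cohen--Macaulay hypotheses.

Now $Z=Z(I,\beta)=\Var(I)$, and $\Var(J)$ is the union of the $\Lambda_\beta(Y)$ over the components $Y$ of $Z$. By Proposition~\ref{prop:prime}, Lemma~\ref{lem:walk} applies to $J$ as well as to $H$. By Lemma~\ref{lem:cycle}, it suffices to prove that
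\begin{equation}
\label{eq:Gcycles}
[\ini_G(H)]=[\ini_G(J)].
\end{equation}

Let $s$ act on $D/DI$ as in Section~\ref{sec:charVar}, and on $S/SI$ as multiplication by $Ax\xi$. The Koszul complexes of $s-\beta$ on these two modules have zeroth homology $D/H$ and $S/J$. Filter both complexes by degree in $x$, with the usual shifts. The filtrations are bounded below. In both cases, the associated graded complex is the Koszul complex $K$ of $Ax\xi$ on $S/SI$, whose homology is supported on $\Lambda(Z)$.

Suppose that $R/I$ is Cohen--Macaulay. By Proposition~\ref{prop:prime}, each $\Lambda(Y)$ has codimension $d$ in $X\times Y$, so $K$ has no higher homology. Hence $\ini_G(H)=S\cdot(I,Ax\xi)=\ini_G(J)$ for all $\beta$.

In general, regard $D/DI$ and $S/SI$ as cyclic modules over $D[s]$ and $S[s]$, filtered by the nonnegative weight $(G,0)$. By generic flatness, their associated graded modules are flat over a dense open subset of $\CC^d$, and then so are the modules themselves. For $\beta$ in this subset, the two Koszul complexes of $s-\beta$ have no higher homology. The spectral sequences of the filtrations by degree in $x$ begin with $H_\bullet(K)$ and consist of finitely generated $S$-modules. They stabilize after finitely many steps because $S$ is Noetherian. Localize them at the prime $\mathfrak p$ of a component of $\Lambda(Z)$. The alternating sum of lengths is the same on every page. So this component has coefficient $\sum_i(-1)^i\operatorname{length}H_i(K)_{\mathfrak p}$ on both sides of~\eqref{eq:Gcycles}.
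\end{proof}

\begin{remark}
For an $A$-hypergeometric system with $A$ pointed of rank $d$, the variety $Z$ does not depend on $\beta$. By Theorem~\ref{thm:cycles}(1) and Lemma~\ref{lem:cycle}, each multiplicity in $\Cyc^L$ is then a fixed nonnegative combination of the multiplicities in $\Cyc^G$. Tan~\cite[Theorem~1.1]{Tan} proved that the multiplicities are upper semicontinuous in $\beta$ for projective weights. Since $G$ is projective, his theorem extends to all weight vectors.
\end{remark}

\section{The \texorpdfstring{$L$}{L}-characteristic variety of a binomial \texorpdfstring{$D$}{D}-module}
\label{sec:binomial}

We finish by making Theorem~\ref{thm:main} combinatorial when $I$ is a binomial ideal.

The associated primes of $I$ are then binomial~\cite{ES}. So each component $Y$ of $Z(I,\beta)$ is a rescaled toric variety in the coordinate subspace indexed by $\supp(Y)$. Each $j\notin\supp(Y)$ only contributes the factor $\{(x_j,\xi_j)\mid\xi_j=0\}$ to $\ini_L(\Lambda(Y))$. It is thus enough to consider the following situation.

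\begin{notation}
\label{not:bA}
Let $\bA$ be an integer $k\times n$ matrix whose rational row space contains that of $A$. Let $\beta$ lie in the column span of $A$, and set $M=D/D\cdot(I_\bA,E-\beta)$, where $E$ are the Euler operators of $A$. We use the notation of Example~\ref{ex:toric}, and we let $z\in(\CC^*)^k$ act on $T^*X$ by $x_j\mapsto z^{-\ba_j}x_j$ and $\xi_j\mapsto z^{\ba_j}\xi_j$.
\end{notation}

For projective $L$, it was shown in~\cite[Proposition~6.2]{BMW} that the facets of the umbrella contribute to $\Char^L(M)$. The complete answer is as follows.

\begin{corollary}
\label{cor:projective}
If $L$ is projective, then
\[
\Char^L(M)=\bigsqcup_{\tau\in\Phi(\bA,L)}\Lambda(O_\tau).
\]
Its irreducible components are the closures of those $\Lambda(O_\tau)$ for which
\[
\rank\bA_\tau-\rank A_\tau=\rank\bA-\rank A.
\]
\end{corollary}

\begin{proof}
The decomposition follows from Theorem~\ref{thm:main}(3) and Example~\ref{ex:toric}. Each $\Lambda(O_\tau)$ is a vector bundle over $O_\tau$, so it is irreducible, of dimension $n+\rank\bA_\tau-\rank A_\tau$. By Theorem~\ref{thm:main}(2), the union has pure dimension $n+\rank\bA-\rank A$.
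\end{proof}

For a general weight, the umbrella has to be combined with degenerations of the linear spaces $\ker A_\sigma$, in the spirit of the tropical Horn uniformization of~\cite{DFS}. Let $\sigma$ index the columns of $\bA$ on a face of the cone spanned by $\bA$. Call $u\in\QQ^k$ \emph{admissible} for $\sigma$ if $u\cdot\ba_j\leq L_{\del_j}$ for all $j\in\sigma$. In that case, let $\tau\subseteq\sigma$ be the set of indices where equality holds, let $\omega=(L_{x_j}+u\cdot\ba_j)_{j\in\sigma}$, and put
\[
C(\sigma,u):=(\CC^*)^k\cdot\{(x,\one_\tau)\mid(x_j)_{j\in\sigma}\in\ini_\omega(\ker A_\sigma)\}.
\]
The degeneration $\ini_\omega(\ker A_\sigma)$ is a linear space that depends only on the relative order of the entries of $\omega$. So only finitely many sets $C(\sigma,u)$ occur.

\begin{corollary}
\label{cor:general}
For every weight vector $L$, the variety $\Char^L(M)$ is the union of the sets $C(\sigma,u)$, over all faces $\sigma$ and all $u$ admissible for $\sigma$.
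\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main}(1) and~\eqref{eq:puiseux}. The orbits in $Y_\bA$ are the $O_\sigma$ for faces $\sigma$. The Puiseux points of $\Lambda(O_\sigma)$ are the points $t^{-u}z(t)\cdot(y(t),\one_\sigma)$, where $z(0)\in(\CC^*)^k$ and $(y_j(t))_{j\in\sigma}$ lies in $\ker A_\sigma$. After applying $t^L$, the coordinates with $j\in\sigma$ become
\[
x_j=t^{\omega_j}y_j(t)\,z(t)^{-\ba_j}\qquad\text{and}\qquad\xi_j=t^{L_{\del_j}-u\cdot\ba_j}z(t)^{\ba_j}.
\]
For $j\notin\sigma$, we have $\xi_j=0$, and $x_j$ is arbitrary. The coordinates $\xi_j$ have limits exactly when $u$ is admissible. By~\eqref{eq:puiseux} for $\ker A_\sigma$, the set of limit points is then $C(\sigma,u)$.
\end{proof}

\begin{example}
Let $\bA=A=[\,1\ \ 2\,]$, $L_x=(1,1)$, and $L_\del=(1,3)$. The empty face gives the zero section. For $\sigma=\{1,2\}$, the admissible values are $u\leq1$, and only $u=1$ gives points off the zero section. For this value, $\tau=\{1\}$ and $\omega=(2,3)$, so $\ini_\omega(\ker A)=\Var(x_2)$. Hence, for every $\beta$,
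\[
\Char^L(M)=\Var(\xi_1,\xi_2)\cup\Var(x_2,\xi_2).
\]
For $\beta=0$, this is the non-involutive characteristic variety found by Smith~\cite[Section~1]{Smith}. It differs from $\Lambda(\ini_{L_\del}(Y_\bA))=\Var(\xi_2,x_1\xi_1)$, so Theorem~\ref{thm:main}(3) does require a projective weight.
\end{example}

\end{document}
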